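\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\title{Iterative Non-iterative Integrals beyond \boldmath $_2F_1$ Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The irreducible second order differential equations met in single scale Feynman integrals have so far been
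solved by $_2F_1$ functions, and the integrals themselves by iterative non-iterative integrals over these
functions. We prove that this does not exhaust the second order level. We give a finite three-loop two-point
integral in two dimensions, with five propagators and squared masses linear in a variable $x$, whose
differential equation factorizes into factors of order at most two. It cannot be built from $_pF_q$
functions with algebraic arguments by any number of integrations, exponentiations and algebraic operations.
This holds for every value $a>1$ of a parameter fixing the mass ratios. The integrals belonging to different
values of $a$ are algebraically independent over all such functions. Adding the solutions of finitely many
further linear differential equations, of any order, covers only finitely many values of $a$. The
obstruction also occurs for finite integrals of the same topology in four dimensions.
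\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:1}

This paper deals with the special functions which are needed for single scale Feynman integrals once their
differential equations cease to factorize at first order. If all factors are of first order, the solutions
are iterated integrals, such as the harmonic polylogarithms \cite{RV} and their generalizations, and they
can be found algorithmically \cite{ALG}. At the next level irreducible factors of second order appear. The
classical example is the sun-rise graph \cite{LR,BV}.

This level has been described in Refs.~\cite{ABF,B18}. The homogeneous equations are solved there by $_2F_1$
functions of a rational argument, for which algorithms exist \cite{IvH}. The inhomogeneous equations are
solved by \emph{iterative non-iterative integrals}, i.e.\ iterated integrals with these $_2F_1$ functions
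in their letters. Ref.~\cite{B18} concludes that the second order level is essentially a matter of
$_2F_1$ solutions, and expects new structures from third order on. Later work has been in line with
this picture. The three-loop $\rho$-parameter, the main example of \cite{B18}, was reduced to iterated
integrals of modular forms \cite{ABDM}, and the theory of such integrals was extended to meromorphic forms
\cite{BDM}. New functions were found in connection with Calabi--Yau varieties \cite{CY} and with curves of
higher genus \cite{HZ,MMPPW,DPS}, where the equations are of higher order. For a recent account see
\cite[Sect.~3.8]{BGLM}.

It is natural to ask whether $_2F_1$ functions always suffice at second order and, if not, whether a finite
number of further functions would close the gap. We answer both questions in the negative, using one
three-loop graph. The precise statement is Theorem~\ref{thm:main}. It concerns the complete Feynman
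integral, and not only its maximal cut. To our knowledge no Feynman integral with an irreducible second
order factor outside the $_2F_1$ class has been given before.

In mathematics the related question for equations of geometric origin is known as Dwork's conjecture.
Counterexamples were found by Krammer \cite{KR} and by Bouw and M\"oller \cite{BM}. Lam and Litt \cite{LL}
constructed families of second order equations with four true singularities from torsion points on elliptic
curves, and located the ramification point of their period maps. Our choice of masses was guided by their
construction and by Mestre's curves with real multiplication \cite{ME}.

Two papers are particularly close to ours. Van Hoeij, van Straten and Zudilin \cite{HSZ} found, in a
generating function of Legendre polynomials, a family of genus two curves with real multiplication by
$\sqrt2$ whose periods obey second order equations. They computed the monodromy, which suggested to them
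that there are no $_2F_1$ solutions. The operators which emerge from our integral are exactly theirs.
Fres\'an, Lam and Qin \cite{FLQ} proved that there are second order $G$-functions which are not polynomials
in algebraic pullbacks of hypergeometric functions. They obtained infinitely many inequivalent examples
among the equations of \cite{LL}, using known cases of the Andr\'e--Pink--Zannier conjecture. We follow
\cite{FLQ,FJ} in reducing the problem to a single hypergeometric equation. The trace field criterion of
\cite{FLQ} does not decide our case, because $\Q(\sqrt2)$ also occurs as the trace field of triangle groups.
We compare instead the ramification of two conjugate period maps, which settles every value $a>1$.

In Section~\ref{sec:2} we define the integral and derive the second order equations. In
Section~\ref{sec:3} we fix the class of admissible representations, state the main theorem and show that no
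factor of higher order occurs. Section~\ref{sec:4} contains the obstruction to hypergeometric solutions. It
is applied to the Feynman integral in Section~\ref{sec:5}, and Section~\ref{sec:6} contains the conclusions.

%=====================================================================
\section{Second order differential equations from a three-loop integral}
\label{sec:2}

We use Euclidean momenta in $D=2$ dimensions and return to $D=4$ in Section~\ref{sec:5}. Fix a real number
$a>1$ and put
\begin{equation}
c=\sqrt{a^2+1},\qquad \mu_\pm=(a\pm1)^2=c^2\pm2a,\qquad e_\pm=\mu_\pm^2 .
\end{equation}
We consider the self-energy with a chain of two one-loop insertions,
\begin{equation}
\label{eq:Sigma}
\Sigma_a(x)=\int\frac{d^2k\,d^2l_1\,d^2l_2}{\pi^3}\,
\frac{1}{[l_1^2+m_1^2]\,[(l_1+k)^2+m_2^2]\,[l_2^2+m_3^2]\,[(l_2+k)^2+m_4^2]\,[(k+p)^2+m_5^2]},
\end{equation}
for
\begin{equation}
\label{eq:masses}
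m_{1,2}^2=\mu_\pm+x,\qquad m_{3,4}^2=\mu_\pm-x,\qquad m_5^2=2(c+1)^2,\qquad p^2=-2a^2 .
\end{equation}
In the physical interval $|x|<\mu_-$ all squared masses are positive. The momentum $p=(i\sqrt2a,0)$ is
time-like with $-p^2<m_5^2$, and the integral converges absolutely. For each $a$ it is a function of the
single variable $x$.

Put $k^2=4z$ and
\begin{equation}
q_\pm=z^2+(c^2\pm x)z+a^2,\qquad r_\pm=z^2+2c(c\pm1)z+(c\pm1)^2 .
\end{equation}
The angular average of the last propagator is $[(k^2+p^2+m_5^2)^2-4k^2p^2]^{-1/2}=1/(4\sqrt{r_+})$. The two
one-loop integrals equal $\ell_\pm/(4\sqrt{q_\pm})$, with
\begin{equation}
\label{eq:ell}
\ell_\pm=\ln\frac{\big(2z+c^2\pm x+2\sqrt{q_\pm}\big)^2}{(\mu_+\pm x)(\mu_-\pm x)} .
\end{equation}
One obtains
\begin{equation}
\label{eq:onefold}
\Sigma_a(x)=\frac1{16}\int_0^\infty\frac{\ell_+\ell_-}{y}\,dz,\qquad y^2=q_+q_-r_+ .
\end{equation}
With
\begin{equation}
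t=x^2,\qquad u=z+\frac{a^2}{z},\qquad T=(u+c^2)^2,\qquad P(t)=t(t-e_+)(t-e_-)
\end{equation}
we have $q_+q_-=z^2(T-t)$, so that the curve $C_t:\ y^2=q_+q_-r_+$ depends on $t$ only. Furthermore
\begin{equation}
\label{eq:PT}
T-e_\pm=(u\mp2a)(u+2c^2\pm2a),\qquad r_+r_-=z^2\big[(u+2c^2)^2-4a^2\big],\qquad
4P(T)=r_+r_-\Big(\frac{dT}{dz}\Big)^2 .
\end{equation}
Hence the finite critical values of $T$ and its values at the zeros of $r_+$ lie among $0,e_\pm$. The curve
$C_t$ is therefore smooth of genus two for $t\in X=\PP\setminus\{0,e_-,e_+,\infty\}$.

In the following $\sigma$ denotes one of the two numbers $\pm\sqrt2$. We define
\begin{equation}
t_\sigma=(c-\sigma)^3(c+\sigma)=(a^2-1)(c-\sigma)^2,\qquad
\omega_\sigma=\big[z+(\sigma-1)(c+1)\big]\frac{dz}{y}.
\end{equation}
The relations
\begin{equation}
\label{eq:tsig}
e_\pm-t_\sigma=2c(1\pm a)(2c-\sigma\pm\sigma a),\qquad P(t_\sigma)=-8c^2t_\sigma^2
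\end{equation}
hold. Since $t_\sigma>0$ and $P(t_\sigma)<0$, the order of these points is
\begin{equation}
\label{eq:order}
0<e_-<t_{\sqrt2}<t_{-\sqrt2}<e_+ .
\end{equation}

\begin{proposition}
\label{prop:ode}
All periods of $\omega_\sigma$ on $C_t$ are annihilated by
\begin{equation}
\label{eq:L}
L_\sigma=\frac{d^2}{dt^2}+\left[\frac{P'(t)}{P(t)}-\frac1{t-t_\sigma}\right]\frac{d}{dt}
+\frac{(t-t_\sigma)^2+(\sigma c-1)^2(t-t_\sigma)+4\sigma c(\sigma c-1)t_\sigma}{4P(t)(t-t_\sigma)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=\sigma-1$, so that $1-\kappa^2=2\kappa$ and $1+\kappa^2=2\sigma\kappa$. Let $g=z+\kappa(c+1)$
and $h=\kappa z+c-1$. We need two polynomial identities, in which a prime denotes $d/dz$:
\begin{align}
\label{eq:id1}
g^2r_-+h^2r_+&=2\sigma\kappa\,z^2\,(T-t_\sigma),\\
\label{eq:id2}
(gh'-g'h)\,r_+r_-+\tfrac12gh\,(r_+'r_--r_+r_-')&=2\sigma\kappa\,z^2\big[(1-\sigma c)(T-t_\sigma)-2\sigma c\,t_\sigma\big].
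\end{align}
The first follows by comparing coefficients. The second becomes an identity between quadratic polynomials in
$u$ on inserting (\ref{eq:PT}) and
\[
gh'-g'h=2\kappa(\sigma-c),\qquad gh=\kappa z\,(u+2\sigma c-2),\qquad r_+'r_--r_+r_-'=-4cz\,(u+2).
\]

Let $\eta=\sqrt{r_+}\sqrt{r_-}$, $\mathcal D=\frac12\eta\,d/dz$ and $w=\mathcal DT$. By (\ref{eq:PT}) one
has $w^2=P(T)$. Define
\[
F=\frac{g\sqrt{r_-}}{z},\qquad G=\frac{ih\sqrt{r_+}}{z},\qquad A=i(1-\sigma c),\qquad w_0=-2i\sigma c\,t_\sigma .
\]
Then $w_0^2=P(t_\sigma)$, and (\ref{eq:id1}, \ref{eq:id2}) read
\[
F^2-G^2=2\sigma\kappa(T-t_\sigma),\qquad F\,\mathcal DG-G\,\mathcal DF=\sigma\kappa\,[A(T-t_\sigma)+w_0].
\]
Adding the logarithmic derivatives of $(F+G)(F-G)$ and $(F+G)/(F-G)$, we find for $\phi=F+G$
\[
2\,\mathcal D\phi=(\psi+A)\phi,\qquad \psi=\frac{w+w_0}{T-t_\sigma}.
\]
The function $N(T)=(P(T)-w_0^2)/(T-t_\sigma)$ is a monic quadratic polynomial, and
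$2\,\mathcal D\psi+\psi^2=dN/dT$. With $\chi=\psi\phi$ this gives
\begin{equation}
\label{eq:sys}
\begin{aligned}
2\,\mathcal D\phi&=\chi+A\phi, &\qquad w\phi&=(T-t_\sigma)\chi-w_0\phi,\\
2\,\mathcal D\chi&=\frac{dN}{dT}\phi+A\chi, &\qquad w\chi&=N(T)\phi+w_0\chi .
\end{aligned}
\end{equation}

Write $\langle f\rangle=\oint f\,(T-t)^{-1/2}\,dT/w$ for the integral over a closed cycle on the double cover
of $C_t$ defined by $\sqrt{r_+}$ and $\sqrt{r_-}$. Twice any cycle of $C_t$ is the image of such a cycle. For
$f$ independent of $t$ and any polynomial $Q$, integration by parts and differentiation yield
\begin{equation}
\label{eq:rules}
\langle\mathcal Df\rangle=\frac{d}{dt}\langle wf\rangle,\qquad
\frac{d}{dt}\langle Q(T)f\rangle=Q(t)\frac{d}{dt}\langle f\rangle
+\frac12\Big\langle\frac{Q(T)-Q(t)}{T-t}f\Big\rangle .
\end{equation}
Put $U=\langle\phi\rangle$, $V=\langle\chi\rangle$, and denote $d/dt$ by a dot. Applying (\ref{eq:rules}) to
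the two lines of (\ref{eq:sys}) gives
\[
(t-t_\sigma)\dot V=w_0\dot U+\tfrac12AU,\qquad
N(t)\dot U+w_0\dot V=\tfrac12\langle(T-t)\phi\rangle+\tfrac12AV .
\]
We differentiate the second equation, use $\frac{d}{dt}\langle(T-t)\phi\rangle=-U/2$, and eliminate $\dot V$
by the first one. The result is
\[
\frac{d}{dt}\left[\frac{P(t)\dot U}{t-t_\sigma}\right]
+\left[\frac14-\frac{A^2}{4(t-t_\sigma)}-\frac{Aw_0}{2(t-t_\sigma)^2}\right]U=0,
\]
which is $L_\sigma U=0$. For $F-G$ the constants $A$ and $w_0$ both change sign, and the equation stays the
same. Hence it holds for $\langle F\rangle=2\oint\omega_\sigma$.
\end{proof}

The operators (\ref{eq:L}) coincide with $L^x_\pm$ of \cite[Sect.~2.2]{HSZ}, if the variable of that paper is
identified with $-t/4$ and its parameter with $c/\sqrt2$. They are Fuchsian, with the exponents
\begin{equation}
\label{eq:exp}
(0,0)\ \text{at}\ t=0,e_-,e_+,\qquad (\tfrac12,\tfrac12)\ \text{at}\ t=\infty,\qquad (0,2)\ \text{at}\ t=t_\sigma,
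\end{equation}
and the Wronskian $(t-t_\sigma)/P(t)$. The next lemma collects the properties we need, cf.\ also
\cite{HSZ,LL}.

\begin{lemma}
\label{lem:mono}
\begin{enumerate}
\item[(a)] $L_\sigma$ is irreducible, and its monodromy group is Zariski dense in $\SL_2(\C)$.
\item[(b)] Let $Z_\sigma\subset H_1(C_t,\C)$ be the space of cycles on which the period of $\omega_\sigma$
vanishes identically in $t$. Then $H_1(C_t,\C)=Z_\sigma\oplus Z_{-\sigma}$, and $Z_{-\sigma}$ is isomorphic
to the solution space of $L_\sigma$. The two summands are defined over $\Q(\sqrt2)$ and are conjugate to each
other.
\item[(c)] The ratio $\theta_\sigma$ of the periods of $\omega_\sigma$ over a real basis of $Z_{-\sigma}$
takes all its values on $X$ in one of the two half planes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{eq:exp}) a solution with a rational logarithmic derivative would be a polynomial. This
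contradicts the exponents at infinity. The monodromy at $t=0$ is unipotent and non-trivial, and no proper
irreducible algebraic subgroup of $\SL_2(\C)$ contains such an element.

(b) Take a small fixed $\epsilon$ and large $|t|$. The circles $|z|=\epsilon$ and $|z|=1/\epsilon$ lift to
closed cycles $\gamma_0$ and $\gamma_\infty$ on $C_t$. Expanding $(T-t)^{-1/2}$ in $1/t$ we get, for suitable
lifts,
\[
\oint_{\gamma_0}\omega_\sigma=\frac{2\pi i}{\sqrt{-t}}\big[\sigma-1+O(1/t)\big],\qquad
\oint_{\gamma_\infty}\omega_\sigma=\frac{2\pi i}{\sqrt{-t}}\big[1+O(1/t)\big].
\]
The solution of $L_\sigma$ without a logarithm at infinity is unique up to a factor. Hence
$\delta_\sigma=\gamma_0-(\sigma-1)\gamma_\infty$ lies in $Z_\sigma$, and it does not lie in $Z_{-\sigma}$.

By (a) the periods of $\omega_\sigma$ span the solution space of $L_\sigma$. Thus $H_1/Z_\sigma$ is
irreducible of dimension two, and $t_\sigma$ is an apparent singularity. The monodromy invariant space
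$Z_\sigma$ has a non-zero image in $H_1/Z_{-\sigma}$, and so maps isomorphically onto it. In particular
$Z_\sigma$ is spanned by the monodromy orbit of $\delta_\sigma$. The monodromy preserves the integral cycles,
and $\delta_{\sigma}$ and $\delta_{-\sigma}$ are conjugate. This proves (b).

(c) By (b) the class of $\omega_\sigma$ is $U_1\alpha_1+U_2\alpha_2$, with flat real classes $\alpha_j$ and
the two periods $U_j$. Therefore
$0<i\int\omega_\sigma\wedge\bar\omega_\sigma=i(U_1\bar U_2-U_2\bar U_1)\int\alpha_1\wedge\alpha_2$, and
$U_1/U_2$ is never real or infinite.
\end{proof}

We denote the projective monodromy of $L_\sigma$ by $\rho_\sigma:\pi_1(X)\to\PSL_2(\C)$.

%=====================================================================
\section{Iterative non-iterative integrals}
\label{sec:3}

To exclude a representation one has to say which operations are admitted. We choose a wide class.

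\begin{definition}
\label{def:expr}
Let $\cS$ be a set of linear differential operators with rational coefficients. A function of $x$ is called
\emph{$\cS$-expressible} if, on some disc, it belongs to a differential field of meromorphic functions which
is obtained from $\C(x)$ by finitely many steps of the following kinds:
\begin{enumerate}
\item adjoining an algebraic element,
\item adjoining the integral of an element,
\item adjoining the exponential of the integral of an element,
\item adjoining $f(r(x))$ and its derivatives, where $f$ solves some $L\in\cS$ and $r$ is a non-constant
algebraic function of $x$.
\end{enumerate}
By $\cH$ we denote the set of the differential operators of all functions $_pF_q$, with arbitrary $p$, $q$
and arbitrary complex parameters.
\end{definition}

The iterative non-iterative integrals over $_2F_1$ letters of Refs.~\cite{ABF,B18} are $\cH$-expressible.
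For a modulus which is algebraic in $x$, the same is true for the complete elliptic integrals ${\bf K}$ and
${\bf E}$, for $\tau=i{\bf K}'/{\bf K}$ and the nome, for all $\eta$-ratios, and for the iterated integrals
of meromorphic quasi-modular forms of congruence subgroups.

\begin{theorem}
\label{thm:main}
Let $a>1$.
\begin{enumerate}
\item[(i)] $\Sigma_a$ obeys a linear differential equation over $\C(x)$ whose irreducible factors have order
at most two. It is expressible by $L_{\sqrt2}$, $L_{-\sqrt2}$ and the equation of the complete elliptic
integrals. Both operators $L_\sigma$, written in $x$, are right factors of its minimal operator.
\item[(ii)] Neither $\Sigma_a$ nor any non-zero solution of $L_\sigma$ is $\cH$-expressible.
\item[(iii)] For every finite set $\cS$ of operators, $\Sigma_a$ is $(\cH\cup\cS)$-expressible for at most
$\sum_{L\in\cS}{\rm ord}(L)$ values of $a$.
\item[(iv)] The functions $\Sigma_a$, $a>1$, are algebraically independent over the $\cH$-expressible
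functions.
\end{enumerate}
\end{theorem}

We prove here the first two statements of (i). The remaining ones follow in Section~\ref{sec:5}.

\begin{proof}[Proof of the factorization]
The functions $b_\pm=\ell_\pm/\sqrt{q_\pm}$ obey
\begin{equation}
\partial_zb_\pm=-\frac{\partial_zq_\pm}{2q_\pm}\,b_\pm+\frac2{q_\pm},\qquad
\pm\partial_xb_\pm=-\frac{z}{2q_\pm}\,b_\pm-\frac{2\,[(c^2\pm x)z+2a^2]}{q_\pm(\mu_+\pm x)(\mu_-\pm x)} .
\end{equation}
Let $\cM$ be the free module over $\C(x)[z,1/(q_+q_-r_+)]$ with the basis
\[
\frac{1}{\sqrt{r_+}},\qquad\frac{b_+}{\sqrt{r_+}},\qquad\frac{b_-}{\sqrt{r_+}},\qquad f=\frac{b_+b_-}{\sqrt{r_+}} .
\]
The derivatives $\partial_z$ and $\partial_x$ act on it in triangular form. The four successive quotients are
generated by $\Delta^{-1/2}$, with $\Delta=r_+$, $q_+r_+$, $q_-r_+$ and $q_+q_-r_+$. Hence
$\cM/\partial_z\cM$ is a differential module over $\C(x)$ whose composition factors occur in the cokernels of
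$\partial_z$ on these quotients.

Each cokernel is the odd part of the de Rham cohomology of the curve $y^2=\Delta$, from which the points
above $z=\infty$ and above the zeros of $q_+q_-r_+$ are removed. Taking residues maps it to a sum of modules
belonging to $z=\infty$, to the zeros of $q_+$, and to the zeros of $q_-$. These have dimension at most two
and algebraic solutions. The kernel of the residue map is the cohomology of the complete curve, which has
genus $0$, $1$, $1$ and $2$, respectively. In genus one it has dimension two and is solved by complete
elliptic integrals with an algebraic modulus. In genus two it is the sum of the modules of $L_{\sqrt2}$ and
$L_{-\sqrt2}$, by Lemma~\ref{lem:mono}.

There is thus an operator $M\in\C(x)[\partial_x]$, all of whose factors are of these types, with
$Mf=\partial_z\Phi$ for some $\Phi\in\cM$. The $x$-derivatives of $f$ are $O(z^{-3}\ln^2z)$ at large $z$, so
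that
\begin{equation}
\label{eq:inhom}
16\,M\Sigma_a=\Phi\big|_{z=\infty}-\Phi\big|_{z=0}.
\end{equation}
The limit at infinity exists, and equals the constant term of the expansion of $\Phi$ in $1/z$ and $\ln z$.
By (\ref{eq:ell}) the right-hand side of (\ref{eq:inhom}) is a polynomial in the four logarithms
$\ln m_1^2,\dots,\ln m_4^2$ with coefficients in $\C(x)$. It is annihilated by a product of first order
operators. This proves the factorization. Solving (\ref{eq:inhom}) factor by factor through variation of
constants gives $\Sigma_a$ as an iterative non-iterative integral of the stated kind.
\end{proof}

%=====================================================================
\section{The obstruction to hypergeometric representations}
\label{sec:4}

A substitution $x\to r(x)$ can create any number of singularities, so counting them does not exclude a
$_2F_1$ solution. We need quantities which are insensitive to such substitutions.

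\subsection{The mathematical framework}
\label{sec:41}

By a curve $Y$ we mean a compact connected Riemann surface $\bar Y$ with finitely many points removed. Two
representations $\rho$ and $\rho'$ of the fundamental groups of two curves in $\PSL_2(\C)$ are called
\emph{commensurable} if there are non-constant morphisms $f$ and $g$ from a third curve to these curves such
that $f^*\rho$ and $g^*\rho'$ are conjugate. This is an equivalence relation. It preserves Zariski density,
since the image of $f^*\rho$ has finite index in that of $\rho$.

\begin{definition}
Let $\rho:\pi_1(Y)\to\PSL_2(\C)$ have Zariski dense image. A \emph{period map} of $\rho$ is a non-constant,
holomorphic and $\rho$-equivariant map $\theta$ from the universal cover of $Y$ into a $\rho$-invariant open
disc or half plane of $\PP$.
\end{definition}

By Lemma~\ref{lem:mono}, $\theta_\sigma$ is a period map of $\rho_\sigma$. The next lemma is a special case
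of the uniqueness of variations of Hodge structure \cite{DE}. We include a direct proof.

\begin{lemma}
\label{lem:unique}
A period map is unique. If $f:Y'\to Y$ is a non-constant morphism, then $\rho$ has a period map if and only
if $f^*\rho$ has one, and the latter is the pullback of the former.
\end{lemma}

\begin{proof}
If $\rho$ preserved two circles, the product of the reflections in them would commute with $\rho$, contrary
to Zariski density. Two period maps $\theta_1\neq\theta_2$ may therefore be assumed to take values in half
planes bounded by the real axis. The function
\[
H=\ln\frac{|\theta_1-\theta_2|^2}{|{\rm Im}\,\theta_1\;{\rm Im}\,\theta_2|}
\]
is single valued and subharmonic on $Y$. It is not constant, since $-\ln|{\rm Im}\,\theta_j|$ has a positive
Laplacian wherever $d\theta_j\neq0$. One has $H\le\ln4+d$, where $d$ is the hyperbolic distance of the two
points after reflecting them, if necessary, into the upper half plane. Near a puncture $v=0$ the
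Schwarz--Pick lemma, applied along radial paths, gives $d=O(\ln\ln|v|^{-1})$. Hence $H$ extends to a
subharmonic function on $\bar Y$. It is then constant, a contradiction.

The pullback of a period map is a period map. Conversely, let $\theta$ be a period map of $f^*\rho$. After
removing finitely many points and enlarging the cover, $f$ is an unramified Galois cover of an open subset
$Y_0\subset Y$. For $\gamma\in\pi_1(Y_0)$ the map $\rho(\gamma)^{-1}\circ\theta\circ\gamma$ is again a period
map of $f^*\rho$, and so equals $\theta$. Thus $\theta$ is a period map of $\rho$ on $Y_0$. Near a point of
$Y\setminus Y_0$ it is single valued with values in a disc, and extends by Riemann's theorem.
\end{proof}

Let $v$ be a local coordinate at $p\in\bar Y$. We define the \emph{index} $\lambda_\rho(p)\ge0$ by the
Schwarzian derivative of the period map,
\begin{equation}
\{\theta,v\}=\frac{1-\lambda_\rho(p)^2}{2v^2}+O(1/v),
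\end{equation}
provided an expansion of this form exists. For $p\in Y$ the index is the local degree of $\theta$, and hence
a positive integer. If $e_f$ denotes the ramification index of $f$, the chain rule gives
\begin{equation}
\label{eq:chain}
\lambda_{f^*\rho}(p)=e_f(p)\,\lambda_\rho(f(p)),
\end{equation}
where one side exists if and only if the other does. By the Riemann--Hurwitz formula the number
\begin{equation}
\label{eq:deg}
\deg\rho=2\,{\rm genus}(\bar Y)-2+\sum_{p\in\bar Y}\big[1-\lambda_\rho(p)\big]
\end{equation}
obeys $\deg f^*\rho=\deg f\cdot\deg\rho$. The indices $\lambda_\sigma$ of $\rho_\sigma$ are the exponent
differences in (\ref{eq:exp}). They are $0$ at the four punctures of $X$, $2$ at $t_\sigma$, and $1$
elsewhere. In particular $\deg\rho_\sigma=1$.

\subsection{The ramification of the conjugate period maps}
\label{sec:42}

\begin{proposition}
\label{prop:comm}
\begin{enumerate}
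\item[(a)] $\rho_\sigma$ is not commensurable with any representation of
$\pi_1(\PP\setminus\{0,1,\infty\})$.
\item[(b)] If $\rho_\sigma$ at the parameter $a>1$ is commensurable with $\rho_{\sigma'}$ at the parameter
$a'>1$, then $a=a'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f^*\rho_\sigma$ and $g^*\rho'$ be conjugate on a curve $Y$. Choose an automorphism of the field $\C$ with
$\sqrt2\mapsto-\sqrt2$ and apply it to all matrix entries. By Lemma~\ref{lem:mono}(b) it turns $\rho_\sigma$
into $\rho_{-\sigma}$. It turns $\rho'$ into a representation $\rho''$ of the same group, and
$f^*\rho_{-\sigma}$ is conjugate to $g^*\rho''$, with the same maps $f$ and $g$. By Lemma~\ref{lem:unique},
$\rho'$ and $\rho''$ have period maps. Their indices $\lambda'$ and $\lambda''$ obey
\begin{equation}
\label{eq:types}
e_f(p)\,\big(\lambda_\sigma,\lambda_{-\sigma}\big)(f(p))=e_g(p)\,\big(\lambda',\lambda''\big)(g(p)),
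\qquad p\in\bar Y .
\end{equation}
Call the pair of indices, taken up to a positive factor, the type of a point. Then $f(p)$ and $g(p)$ have the
same type. On the $t$-line the four punctures have type $(0,0)$, the point $t_\sigma$ has type $(2,1)$, the
point $t_{-\sigma}$ has type $(1,2)$, and all other points have type $(1,1)$. We put
\[
R(t)=\frac{t-t_\sigma}{t-t_{-\sigma}} .
\]

(a) Here $\deg\rho'>0$. The points $0,1,\infty$ contribute at most $3$ to the sum in (\ref{eq:deg}), and every
other point contributes an integer $\le0$. Therefore $\lambda'=1$ outside $\{0,1,\infty\}$, and the same holds
for $\lambda''$. The three types $(2,1)$, $(0,0)$ and $(1,2)$ must then be those of $0$, $1$ and $\infty$,
after a permutation of these points.

It follows that $f^{-1}(t_\sigma)=g^{-1}(0)$, and by (\ref{eq:types}) the ratio $e_f/e_g$ is constant on this
set. Summing over the set shows that the constant is $\nu=\deg f/\deg g$. The same holds on
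$f^{-1}(t_{-\sigma})=g^{-1}(\infty)$. Hence the divisor of $R\circ f$ is $\nu$ times the divisor of $g$, and
\[
|R\circ f|={\rm const}\cdot|g|^\nu .
\]
Above the four punctures of $X$ we have $g=1$, so $|R|$ takes the same value at all of them. However,
$R(\infty)=1$, while $R(0)=(c-\sigma)^2/(c+\sigma)^2\neq1$.

(b) Now $\rho'=\rho_{\sigma'}$ and $\rho''=\rho_{-\sigma'}$ at the parameter $a'$. Let $R'$ be the
corresponding rational function. By (\ref{eq:types}), $R\circ f$ and $R'\circ g$ have the same divisor and are
thus proportional. Moreover $f(p)$ is a puncture exactly if $g(p)$ is. The quotient $\Lambda$ of the largest
and the smallest value of $|R|$ at the punctures is therefore the same for $a$ and $a'$.

This quotient does not change under $R\to1/R$, so we may compute it for $\sigma=\sqrt2$. From
(\ref{eq:order}) one gets $R(e_+)>R(\infty)>R(0)>R(e_-)>0$, and (\ref{eq:tsig}) gives
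\[
R(e_\pm)=\frac{\sqrt2c-1\pm a}{\sqrt2c+1\mp a},\qquad
\Lambda=\frac{R(e_+)}{R(e_-)}=\left(\frac{\sqrt2+c/a}{\sqrt2-c/a}\right)^2 .
\]
For $a>1$ the ratio $c/a$ decreases strictly from $\sqrt2$ to $1$. Hence $\Lambda$ determines $a$.
\end{proof}

\subsection{From iterated integrals to a single equation}
\label{sec:43}

We use the standard facts of differential Galois theory, see \cite{vdPS}. The reduction in this subsection
follows \cite{FLQ,FJ}; we need it in a form which admits integrations and arbitrary operators.

Let $G_L$ be the differential Galois group of an operator $L$ with rational coefficients, and $G_L^0$ its
identity component. The loops whose monodromy lies in $G_L^0$ define a finite unramified cover $Y_L$ of the
complement of the singularities of $L$. Each surjective morphism $\varpi:G_L^0\to\PSL_2(\C)$ gives a
representation $\rho_{L,\varpi}$ of $\pi_1(Y_L)$. Up to conjugation the morphisms $\varpi$ correspond to the
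simple factors of type $\mathfrak{sl}_2$ in the reductive quotient of $G_L^0$. Their number is at most the
rank of this group, and so at most ${\rm ord}(L)$.

We will use the following form of Goursat's lemma.
\begin{itemize}
\item[$(*)$] Let $\Gamma$ be a subgroup of a finite product $\prod\Gamma_i$. Then every surjective
homomorphism $\Gamma\to\PSL_2(\C)$ factors through the projection of $\Gamma$ to one of the $\Gamma_i$.
\end{itemize}
Otherwise the kernel of each projection would map onto the simple group $\PSL_2(\C)$. The same would then hold
for the iterated commutator of these kernels, which lies in their intersection and is trivial.

\begin{lemma}
\label{lem:galois}
Let $f$ be $\cS$-expressible, and let it obey a minimal linear differential equation over $\C(x)$ which has
$L_\sigma$, written in $x$, as a right factor. Then $\rho_\sigma$ is commensurable with $\rho_{L,\varpi}$ for
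some $L\in\cS$ and some $\varpi$.
\end{lemma}

\begin{proof}
Finitely many pairs $(L,r)$ occur in the steps of the fourth kind. Let $\cK$ be the Picard--Vessiot extension
of $\C(x)$ generated by all conjugates of the functions $r$ and by all solutions of the operators pulled back
by them. Then $f$ lies in a tower over $\cK$ with steps of the first three kinds only. Let $\cE$ be the
Picard--Vessiot field of the minimal operator of $f$. The group $G_1=\Gal(\cK\cE/\cK)$ is normal in
$G=\Gal(\cK\cE/\C(x))$. Let $G_\infty$ be the last term of the derived series of $G_1^0$. It is also normal in
$G$.

Enlarging the base field by one step of the tower replaces the Galois group by a closed subgroup of finite
index, or by a closed normal subgroup with abelian quotient. Neither operation changes $G_\infty$. At the top
of the tower $f$ belongs to the base field, so $G_\infty$ fixes $f$. It then fixes the $G$-orbit of $f$, which
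spans all solutions of the minimal operator, including those of $L_\sigma$.

On the solutions of $L_\sigma$ the group $G$ acts as the full $\SL_2(\C)$. The image of $G_1$ is a normal
subgroup. It cannot be $\SL_2(\C)$, because the image of $G_\infty$ would then be $\SL_2(\C)$ as well. Hence it
lies in $\{\pm1\}$, and the map $G\to\PSL_2(\C)$ factors through $\Gal(\cK/\C(x))$.

Let $k$ be the algebraic closure of $\C(x)$ in $\cK$, a finite extension. The connected group $\Gal(\cK/k)$
still maps onto $\PSL_2(\C)$. It is a subgroup of the product of the Galois groups over $k$ of the individual
pulled back operators, and these are the groups $G_L^0$. By $(*)$ the map factors through one of them, as a
morphism $\varpi$. Take a curve with function field $k$ which avoids all singularities. Analytic continuation
along its loops gives elements of $\Gal(\cK\cE/k)$. On this curve the pullback of $\rho_\sigma$ by $t=x^2$
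therefore agrees with the pullback of $\rho_{L,\varpi}$ by a lift of $r$ to $Y_L$.
\end{proof}

\begin{lemma}
\label{lem:hyp}
For $L\in\cH$ every $\rho_{L,\varpi}$ is commensurable with a representation of
$\pi_1(\PP\setminus\{0,1,\infty\})$.
\end{lemma}

\begin{proof}
For $p\neq q+1$ the only singularities are $0$ and $\infty$. Then $Y_L\simeq\C\setminus\{0\}$, and the claim is
clear. For $p=q+1$ the operator is Fuchsian, with singularities $0,1,\infty$, and its monodromy at $1$ differs
from the identity by a matrix of rank at most one. We use induction on the order $n$ and the following known
facts, see \cite{BH} and \cite[Ch.~3]{KA}.

The irreducible factors of a reducible $L$ are of first order or equivalent to hypergeometric operators. Since
$\varpi$ is trivial on unipotent normal subgroups, $(*)$ reduces the claim to one of the factors. If $L$ is
irreducible and Kummer induced, a substitution $z\to z^d$ splits it into hypergeometric operators of lower
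order with rescaled arguments, and $(*)$ applies again. If it is Belyi or inverse Belyi induced, $G_L^0$ is
abelian and there is no $\varpi$. In all remaining cases the derived group of $G_L^0$ is trivial or one of
$\SL_n$, ${\rm Sp}_n$, $\SO_n$ in the standard representation, by \cite[Thm.~6.5]{BH} and
\cite[Thm.~3.5.8]{KA}.

Among these groups only $\SL_2={\rm Sp}_2$, $\SO_3$ and $\SO_4$ map onto $\PSL_2(\C)$. In the first two cases
the action of $G_L$ on the Lie algebra $\mathfrak{sl}_2$ extends $\varpi$ to all of $G_L$, which proves the
claim. For $\SO_4$ it extends $\varpi$ to the subgroup which preserves each of the two simple factors. The
monodromy at $1$ is non-trivial, normalizes $\SO_4$ and fixes a hyperplane pointwise. It is therefore an
orthogonal reflection, which has order two and interchanges the factors. The subgroup thus belongs to a double
cover branched at $1$ and at exactly one of the points $0,\infty$. This cover is a projective line, and the
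monodromy at its point above $1$ is trivial. Three singular points remain.
\end{proof}

%=====================================================================
\section{The three-loop self-energy}
\label{sec:5}

We still have to show that the operators $L_\sigma$ do not drop out of the integral (\ref{eq:Sigma}). For this
we take three successive discontinuities.

\begin{proposition}
\label{prop:occur}
The analytic continuations of $\Sigma_a$ span a vector space which contains all solutions of $L_{\sqrt2}$ and
of $L_{-\sqrt2}$, taken at $t=x^2$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the $x$-plane cut along the real axis for $|x|\ge\mu_+$. For $z>0$ we have
$q_\pm=z(u+c^2\pm x)$ and $u+c^2\ge\mu_+$. Hence $q_\pm$ avoids $(-\infty,0]$ for $x\in\Omega$, and we take the
principal square root. The function
\[
n_\pm=2z+c^2\pm x+2\sqrt{q_\pm}
\]
avoids $(-\infty,0]$ too. This is clear for non-real $x$, and for real $x$ with $c^2\pm x\ge0$. Otherwise
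$-2a<c^2\pm x<0$, and $4q_\pm-(2z+c^2\pm x)^2=4a^2-(c^2\pm x)^2>0$ shows that $n_\pm>0$.

Insert $\ell_\pm=2\ln n_\pm-\ln[(\mu_+\pm x)(\mu_-\pm x)]$ into (\ref{eq:onefold}). This writes $16\Sigma_a$ as
a polynomial, linear in each of the two logarithms $\ln[(\mu_+\pm x)(\mu_-\pm x)]$, whose coefficients are
holomorphic in $\Omega$. The coefficient of the product of the two logarithms is
\begin{equation}
J(x)=\int_0^\infty\frac{dz}{y}=\int_0^\infty\frac{dz}{z\sqrt{r_+}\sqrt{T-x^2}} .
\end{equation}
The points $x=\pm\mu_-$ lie in $\Omega$. A small loop around either of them shifts one logarithm by $2\pi i$
and changes nothing else. The double discontinuity of $\Sigma_a$ at these points is therefore
$(2\pi i)^2J/16$.

For real $x>\mu_+$ the equation $T(z)=x^2$ has two simple positive roots $z_1<a<z_2$, and
\begin{equation}
\label{eq:disc}
J(x+i0)-J(x-i0)=2i\int_{z_1}^{z_2}\frac{dz}{z\sqrt{r_+}\sqrt{x^2-T}}\neq0 .
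\end{equation}
This is the period of $dz/y$ over a non-zero integral cycle $\gamma$ of $C_t$. We have
$2\sigma(c+1)\,dz/y=\omega_\sigma-\omega_{-\sigma}$. By Lemma~\ref{lem:mono}(b) the cycle $\gamma$ lies in
neither of the conjugate spaces $Z_{\pm\sigma}$, since it would otherwise lie in both. So (\ref{eq:disc}) is
the sum of a non-zero solution of $L_\sigma$ and a non-zero solution of $L_{-\sigma}$.

The monodromy representations of the two operators in the variable $x$ are irreducible, by
Lemma~\ref{lem:mono}(a). They are not isomorphic, by Lemma~\ref{lem:unique}, since their indices differ at
$x=\sqrt{t_\sigma}$. The continuations of (\ref{eq:disc}) therefore span the direct sum of both solution
spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The minimal operator of $\Sigma_a$ annihilates all its continuations. Proposition~\ref{prop:occur} thus
completes (i).

Lemma~\ref{lem:galois} applies to $\Sigma_a$ and to every non-zero solution of $L_\sigma$. If one of these
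functions is $(\cH\cup\cS)$-expressible, then $\rho_\sigma$ is commensurable with some $\rho_{L,\varpi}$. The
case $L\in\cH$ is excluded by Lemma~\ref{lem:hyp} and Proposition~\ref{prop:comm}(a). For empty $\cS$ this is
(ii).

In general it follows that $L\in\cS$. By Proposition~\ref{prop:comm}(b) a given $\rho_{L,\varpi}$ serves at
most one value of $a$. There are at most ${\rm ord}(L)$ classes of morphisms $\varpi$ for each $L$, which
proves (iii).

Finally, suppose that $\Sigma_a$ is algebraic over a field generated by $\cH$-expressible functions and by
$\Sigma_{a_1},\dots,\Sigma_{a_n}$, with all $a_j\neq a$. By (i) it is then $(\cH\cup\cS)$-expressible, where
$\cS$ consists of the operators $L_{\pm\sqrt2}$ at the parameters $a_j$. For these operators $G_L=\SL_2(\C)$,
and $\rho_{L,\varpi}$ is the projective monodromy itself. This contradicts Proposition~\ref{prop:comm}(b) and
proves (iv).
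\end{proof}

Each Pythagorean triple gives an example with integer squared masses at $x=0$. For $a=4/3$, $c=5/3$, after
rescaling all squared masses and $x$ by $9$, one has
\begin{equation}
m_1^2=49+x,\quad m_2^2=1+x,\quad m_3^2=49-x,\quad m_4^2=1-x,\quad m_5^2=128,\quad p^2=-32 .
\end{equation}
In terms of $2M_{1,2}^2=1\pm x$ these are linear forms in $M_1^2$ and $M_2^2$, e.g.\
$m_1^2=50M_1^2+48M_2^2$ and $m_5^2=128(M_1^2+M_2^2)$. As for the $\rho$-parameter, one thus deals with a
function of the ratio of two masses. The effect is also not due to irrational coefficients in the operators.
For $a=7$ both of them are defined over $\Q$, with $P(t)=t(t-1296)(t-4096)$, $\sigma c=\pm10$, and
$t_\sigma=1536$ and $3456$, respectively.

We pass to four dimensions by the dimension shift of Ref.~\cite{TA}. In Schwinger parameters the dimension
enters (\ref{eq:Sigma}) only through the factor $\mathcal U^{-D/2}$, with
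\begin{equation}
\mathcal U=(\alpha_1+\alpha_2)(\alpha_3+\alpha_4)\alpha_5+\alpha_1\alpha_2(\alpha_3+\alpha_4)
+\alpha_3\alpha_4(\alpha_1+\alpha_2).
\end{equation}
Writing $\mathcal U^{-1}=\mathcal U\cdot\mathcal U^{-2}$ expresses $\Sigma_a$ as the sum of eight integrals in
$D=4$, with the same graph and masses and with three squared propagators each. Their integrands are positive
in the physical interval, so all eight are finite. A sum of expressible functions is expressible. Hence for
every $a>1$ at least one of these four-dimensional integrals is not $\cH$-expressible. For a finite set $\cS$,
all eight can be $(\cH\cup\cS)$-expressible for at most $\sum_{L\in\cS}{\rm ord}(L)$ values of $a$.

%=====================================================================
\section{Conclusions}
\label{sec:6}

Factorization to second order does not imply that a single scale Feynman integral can be written in terms of
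$_2F_1$ functions. The three-loop integral (\ref{eq:Sigma}) has only factors of first and second order. Yet it
lies outside the class generated by all $_pF_q$ functions with algebraic arguments under iterated integration,
and hence outside the elliptic and modular classes as well. Iterative non-iterative integrals remain the
appropriate form of the solution, but their letters have to include the hyperelliptic periods solving
(\ref{eq:L}). Each value $a>1$ brings new letters. No finite list of linear differential equations in one
variable can supply them all, even for this one graph.

The mechanism is that the fourth order equation of a genus two curve splits through real multiplication. The
two factors have the same true singularities and conjugate monodromy, while their period maps ramify at
different points. The comparison of these points in Section~\ref{sec:42} needs only the exponents and the
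positions of the singularities, and may be of use in other cases in which a search for $_2F_1$ solutions fails.

The mass relations (\ref{eq:masses}) are special, and we do not claim that they are realized in the Standard
Model. Our theorem concerns functions of one variable with algebraic arguments. It does not exclude
hypergeometric functions of several variables, and the periods of $C_t$ are indeed Lauricella functions. We
have not decided whether the same phenomenon occurs already at two loops, or for two-point functions in which
only $p^2$ varies.

%=====================================================================
\begin{thebibliography}{99}
\small

\bibitem{RV} E.~Remiddi and J.A.M.~Vermaseren, Int. J. Mod. Phys. A {\bf 15} (2000) 725.

\bibitem{ALG} J.~Ablinger, A.~Behring, J.~Bl\"umlein, A.~De Freitas, A.~von Manteuffel and C.~Schneider,
Comput. Phys. Commun. {\bf 202} (2016) 33.

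\bibitem{LR} S.~Laporta and E.~Remiddi, Nucl. Phys. B {\bf 704} (2005) 349 [hep-ph/0406160].

\bibitem{BV} S.~Bloch and P.~Vanhove, J. Number Theory {\bf 148} (2015) 328 [arXiv:1309.5865].

\bibitem{ABF} J.~Ablinger, J.~Bl\"umlein, A.~De Freitas, M.~van Hoeij, E.~Imamoglu, C.G.~Raab, C.-S.~Radu and
C.~Schneider, {\it Iterated elliptic and hypergeometric integrals for Feynman diagrams}, arXiv:1706.01299.

\bibitem{B18} J.~Bl\"umlein, {\it Iterative non-iterative integrals in quantum field theory},
arXiv:1808.08128.

\bibitem{IvH} E.~Imamoglu and M.~van Hoeij, J. Symbolic Comput. {\bf 83} (2017) 254.

\bibitem{ABDM} S.~Abreu, M.~Becchetti, C.~Duhr and R.~Marzucca, JHEP {\bf 02} (2020) 050 [arXiv:1912.02747].

\bibitem{BDM} J.~Broedel, C.~Duhr and N.~Matthes, JHEP {\bf 02} (2022) 184 [arXiv:2109.15251].

\bibitem{CY} K.~B\"onisch, C.~Duhr, F.~Fischbach, A.~Klemm and C.~Nega, JHEP {\bf 09} (2022) 156.

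\bibitem{HZ} R.~Huang and Y.~Zhang, JHEP {\bf 04} (2013) 080 [arXiv:1302.1023].

\bibitem{MMPPW} R.~Marzucca, A.J.~McLeod, B.~Page, S.~P\"ogel and S.~Weinzierl, {\it Genus drop in
hyperelliptic Feynman integrals}, arXiv:2307.11497.

\bibitem{DPS} C.~Duhr, F.~Porkert and S.F.~Stawinski, JHEP {\bf 02} (2025) 014 [arXiv:2412.02300].

\bibitem{BGLM} J.~Bl\"umlein, A.M.~Gavrilik, U.Y.~Lunga and O.~Mykhailiv, {\it The $\mu$-extension of iterated
integrals and nested sums}, arXiv:2606.12584.

\bibitem{KR} D.~Krammer, J. reine angew. Math. {\bf 473} (1996) 69.

\bibitem{BM} I.~Bouw and M.~M\"oller, {\it Differential equations associated with nonarithmetic Fuchsian
groups}, arXiv:0710.5277.

\bibitem{LL} Y.H.J.~Lam and D.~Litt, {\it Geometric local systems on the projective line minus four points},
arXiv:2305.11314.

\bibitem{ME} J.-F.~Mestre, {\it Familles de courbes hyperelliptiques \`a multiplications r\'eelles}, in:
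Arithmetic Algebraic Geometry, Progr. Math. {\bf 89} (Birkh\"auser, Boston, 1991) 193.

\bibitem{HSZ} M.~van Hoeij, D.~van Straten and W.~Zudilin, {\it A hyperelliptic saga on a generating function
of the squares of Legendre polynomials}, arXiv:2306.04921.

\bibitem{FLQ} J.~Fres\'an, Y.H.J.~Lam and Y.~Qin, {\it On Siegel's problem and Dwork's conjecture for
$G$-functions}, arXiv:2502.02147.

\bibitem{FJ} J.~Fres\'an and P.~Jossen, {\it A non-hypergeometric $E$-function}, arXiv:2012.11005.

\bibitem{DE} P.~Deligne, {\it Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete Groups in Geometry
and Analysis, Progr. Math. {\bf 67} (Birkh\"auser, Boston, 1987) 1.

\bibitem{vdPS} M.~van der Put and M.F.~Singer, {\it Galois Theory of Linear Differential Equations}
(Springer, Berlin, 2003).

\bibitem{BH} F.~Beukers and G.~Heckman, Invent. Math. {\bf 95} (1989) 325.

\bibitem{KA} N.M.~Katz, {\it Exponential Sums and Differential Equations}, Ann. of Math. Studies {\bf 124}
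(Princeton University Press, 1990).

\bibitem{TA} O.V.~Tarasov, Phys. Rev. D {\bf 54} (1996) 6479 [hep-th/9606018].

\end{thebibliography}

\end{document}
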